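\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mb}{\mathfrak b}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}

\begin{document}

\title[Coisotropic deformations by completing the square]
{Coisotropic deformations in locally conformal symplectic manifolds by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give an elementary proof of the theorem of L\^e and Oh
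that formal deformations of a coisotropic submanifold of a locally conformal
symplectic manifold are controlled by a strong homotopy Lie algebroid.
We first obtain the master equation by completing a square in the deformed
two-form. We then read off all the $L_\infty$-relations from the differential
of that identity, and deduce independence of the splitting by applying these
relations on a cylinder. Finally we show that Zambon's infinitesimal
deformation, contrary to an earlier assertion, becomes unobstructed when bulk
deformations are allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A submanifold is coisotropic when the ambient two-form restricts to it with the
least rank that its dimension permits. This condition is unchanged when the form
is multiplied by a positive function, so it is natural to study it in the
following class of manifolds (see \cite{vaisman}). For a closed one-form $b$ we
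write $d^b=d+b\wedge{}$, so that $d^bd^b=0$.

\begin{defn}
A \emph{locally conformal symplectic} (l.c.s.) structure on a manifold $X$
consists of a closed one-form $\mb$ and a nondegenerate two-form $\omega_X$
with $d^{\mb}\omega_X=0$.
\end{defn}

Coisotropic deformations can be obstructed \cite{zambon}. In the symplectic case
Oh and Park \cite{oh-park} described them by an $L_\infty$-structure on the de Rham
complex of the null foliation, which they called a \emph{strong homotopy Lie
algebroid}. The main theorem of L\^e and Oh \cite[Theorems 9.1, 9.5 and 10.1]{le-oh}
extends this to l.c.s.\ manifolds. It has three parts. Explicit operations built
from a splitting of the tangent bundle satisfy the $L_\infty$-relations
(Theorem \ref{thm:algebroid} below). Two splittings give canonically isomorphic
structures (Theorem \ref{thm:gauge}). The Maurer--Cartan elements are the formal
coisotropic deformations (Theorem \ref{thm:MC}). Our purpose is to derive all three
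parts from a single quadratic identity.

The proofs in \cite{oh-park}, \cite{le-oh} use an odd symplectic structure on a
supermanifold over a thickening of the submanifold. The simplest proof previously
known to us is that of L\^e, Oh, Tortorella and Vitagliano \cite{LOTV}, which follows
Cattaneo and Felder \cite{cattaneo-felder} and covers all Jacobi manifolds.
There the ambient form is inverted to a Maurer--Cartan element for the
Schouten--Jacobi bracket, and Voronov's theorem on higher derived brackets
\cite{voronov:derived} yields the relations. Independence of choices comes from the
equivalence theorem of Cattaneo and Sch\"atz \cite{cattaneo-schatz}. Recovering the
explicit operations from the derived brackets is a further computation. Recent work in
the symplectic and Poisson settings \cite{kim-oh}, \cite{AM} builds on these
same constructions.

We work with differential forms on the submanifold alone. Let $(\omega,b)$ be the
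restriction of $(\omega_X,\mb)$, let $s$ be a leafwise form of total degree one with
graded parameters, and let $M(s)$ be its Maurer--Cartan series. Completing the square
in the transverse directions gives
$$
\omega-d^bs+M(s)=\tfrac12\,w_{ij}\,\zeta^i\zeta^j
$$
for certain $\zeta^i$ of degree one (Lemma \ref{lem:square}). The right side vanishes
to second order on $\{\zeta=0\}$. Hence, on this locus, the variation of $M$ in a
direction $v$ is $d^bv$, while $d^bM(s)=0$. So the variation of $M$ in the direction
$M(s)$ is zero, and this is the full set of $L_\infty$-relations. No Schouten-type
bracket and no theorem on derived brackets is needed, and the Lee form $b$ requires
no extra work. The proof occupies sections \ref{sec:lcps}, \ref{sec:master} and
\ref{sec:shla} and the beginning of section \ref{sec:moduli}, with conventions
collected in the Appendix. Section \ref{sec:normal} recalls the usual Moser argument,
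which serves only to relate the result to the ambient manifold.

Several ingredients are borrowed. For ordinary one-forms the two versions of the master
equation in Proposition \ref{prop:master} are in \cite{le-oh}, one of them going back to
\cite{oh-park}. Viewing an $L_\infty$-structure as a homological vector field is standard
\cite{aksz}. Our $-M(s)$ is the critical value of $\omega-d^bs$ in the transverse odd
variables, and the closest ideas we know are the Legendre transform between closed forms
and higher Poisson structures \cite{KV} and Voronov's computation of the derivative of
a nonlinear pullback \cite{voronov:pullback}. Adjoining $t$ and $dt$ to produce an
isomorphism is the pseudo-isotopy technique (see \cite{fukaya}). What we have not found in the
literature is the deduction of the $L_\infty$-relations from the identity above.

L\^e and Oh also assert that Zambon's example stays obstructed when the ambient
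structure is allowed to vary \cite[Theorem 12.4]{le-oh}. That assertion plays no role in
their main theorem, and we show in section \ref{sec:bulk} that it is incorrect as stated.
All references to \cite{le-oh} are to its arXiv text.

\section{Locally conformal pre-symplectic manifolds and splittings}\label{sec:lcps}

\begin{defn}
A \emph{locally conformal pre-symplectic} (l.c.p-s.) structure on $Y$ consists of a closed
one-form $b$ and a two-form $\omega$ of constant rank $2k$ with $d^b\omega=0$.
\end{defn}

Every coisotropic submanifold of an l.c.s.\ manifold inherits such a structure.
Put $E=\ker\omega$. For sections $u,v$ of $E$ we have
$0=d^b\omega(u,v,\cdot)=-\omega([u,v],\cdot)$, so $E$ is tangent to a foliation $\FF$.
We write $\ml=\Omega^\bullet(\FF)=\Gamma(\wedge^\bullet E^*)$, and denote by $d^b_\FF$
the differential that $d^b$ induces on $\ml$ by restriction to the leaves.
Wedge signs will mostly be omitted.

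Fix a splitting $TY=G\oplus E$, with projection $\Pi:TY\to E$. Through $\Pi^*$ we
identify $\ml$ with the algebra of forms on $Y$ whose contraction with every vector in
$G$ is zero. Let $e_1,\dots,e_{2k}$ be a local frame of $G$, and let
$\eta^1,\dots,\eta^{2k}$ be the dual one-forms vanishing on $E$. Locally,
$\Omega^\bullet(Y)$ is then the free graded commutative $\ml$-algebra on the $\eta^i$,
and $\omega=\frac12\omega_{ij}\eta^i\eta^j$ with $(\omega_{ij})$ skew and invertible.
The transverse Poisson tensor, curvature and covariant derivative are
$$
(\Lambda^{ij})=-(\omega_{ij})^{-1},\qquad F_{ij}=\Pi[e_i,e_j],\qquad
\nabla_i\xi=(\iota_{e_i}d^b\xi)|_E\quad(\xi\in\ml).
$$
All three are tensorial in the indices $i,j$. The following decomposition of the
differential is classical (cf.\ \cite{vitagliano}).

\begin{lem}\label{lem:d}
For $\xi\in\ml$ we have
$d^b\xi=d^b_\FF\xi+\eta^i\,\nabla_i\xi-\frac12\eta^i\eta^j\,\iota_{F_{ij}}\xi$.
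\end{lem}

\begin{proof}
The terms of degree $0$ and $1$ in $\eta$ are correct by definition.
Since $\iota_{e_i}\xi=0$, Cartan's formulas give
$\iota_{e_i}d^b\xi=\LL_{e_i}\xi+b(e_i)\xi$ and
$$
\iota_{e_j}\iota_{e_i}d^b\xi=\iota_{e_j}\LL_{e_i}\xi=-\iota_{[e_i,e_j]}\xi=-\iota_{F_{ij}}\xi .
$$
This lies in $\ml$, so it is the quadratic coefficient and there are no higher terms.
\end{proof}

\section{Normal form near a coisotropic submanifold}\label{sec:normal}

Let $\pi:E^*\to Y$ be the projection, and let $\theta_G$ be the one-form on $E^*$ whose
value at $p$ is $p\circ\Pi\circ T\pi$. Following \cite{gotay}, \cite{le-oh}, put
$\omega_G=\pi^*\omega-d^{\pi^*b}\theta_G$. Along the zero section,
\begin{equation}\label{eq:zero}
\omega_G\big((v,p),(v',p')\big)=\omega(v,v')-p(\Pi v')+p'(\Pi v),
\end{equation}
so $(\omega_G,\pi^*b)$ is an l.c.s.\ structure near $Y$.

\begin{prop}[cf.\ {\cite[Theorem 4.2]{le-oh}}]\label{prop:normal}
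Let $Y$ be a compact coisotropic submanifold of $(X,\omega_X,\mb)$. There are a
diffeomorphism $\phi$ from a neighborhood of $Y$ in $E^*$ onto a neighborhood of $Y$ in
$X$, fixing $Y$ pointwise, and a function $f$ vanishing on $Y$, such that
$e^f\phi^*\omega_X=\omega_G$ and $\phi^*\mb=\pi^*b+df$.
\end{prop}

\begin{proof}
The bundle $E$ is Lagrangian in the $\omega_X$-orthogonal of $G$. Choose a Lagrangian
complement and identify it with $E^*$ by $v\mapsto-\omega_X(v,\cdot)|_E$. A tubular
neighborhood tangent to this complement places $\omega_X$ and $\mb$ on a disc bundle in
$E^*$, with $\omega_X=\omega_G$ at the points of $Y$ by \eqref{eq:zero}.

Put $\beta=\pi^*b$ and let $i$ be the zero section. The radial homotopy operator $h$
satisfies $dh+hd=1-\pi^*i^*$ and anticommutes with $\beta\wedge{}$. Hence also
$d^\beta h+hd^\beta=1-\pi^*i^*$. The function $f_0=h\mb$ vanishes on $Y$, and
$\mb=\beta+df_0$. So $e^{f_0}\omega_X$ is $d^\beta$-closed, and it equals
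$\omega_G+d^\beta\sigma$, where $\sigma=h(e^{f_0}\omega_X-\omega_G)$ vanishes at the
points of $Y$. Near $Y$ the forms $\omega_t=\omega_G+t\,d^\beta\sigma$, $0\le t\le1$, are
nondegenerate. Define $v_t$ by $\iota_{v_t}\omega_t=-\sigma$. Its flow $\psi_t$ fixes $Y$
and exists near $Y$ up to time one. With $g_t=\int_0^t\beta(v_u)\circ\psi_u\,du$ we get
$\psi_t^*\beta=\beta+dg_t$ and
$$
\frac{d}{dt}\big(e^{g_t}\psi_t^*\omega_t\big)
=e^{g_t}\psi_t^*\big(d^\beta\iota_{v_t}\omega_t+d^\beta\sigma\big)=0 .
$$
Take $\phi=\psi_1$ and $f=g_1+f_0\circ\psi_1$.
\end{proof}

Thus the submanifolds $C^1$-close to $Y$ are graphs of sections $s\in\ml^1$, and
$s^*\omega_G=\omega-d^bs$ because $s^*\theta_G=s$. The $\omega_G$-orthogonal of a tangent
space of the graph has dimension $\dim Y-2k$, and it meets that tangent space in the
kernel of the restricted form. So the graph is coisotropic exactly when
$s^*\omega_G$ has rank at most $2k$, that is, when
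\begin{equation}\label{eq:rank}
(\omega-d^bs)^{k+1}=0 .
\end{equation}
A \emph{formal coisotropic deformation} is a solution of \eqref{eq:rank} in
$\e\,\ml^1[[\e]]$.

\section{Master equation with graded parameters}\label{sec:master}

To treat leafwise forms of all degrees as if they were one-forms, we give them graded
coefficients.

\begin{defn}
A \emph{parameter algebra} is a finite-dimensional $\Z$-graded commutative algebra
$A=\R\oplus\mn$, where $\mn$ is a nilpotent graded ideal. An \emph{$A$-point} is an
element $s\in\ml\otimes\mn$ of total degree one.
\end{defn}

The algebra $\Omega^\bullet(Y)\otimes A$ is graded commutative for the total degree, and
all our operators act on its first factor. For an $A$-point $s$ put
$$
w_{ij}(s)=\omega_{ij}+\iota_{F_{ij}}s .
$$
This is a skew matrix whose entries have degree zero and hence are central. It is
invertible since the matrix $\iota_Fs=(\iota_{F_{ij}}s)$ is nilpotent. We define
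\begin{align}
P(s)&=-w(s)^{-1}=\Lambda+\Lambda(\iota_Fs)\Lambda
 +\Lambda(\iota_Fs)\Lambda(\iota_Fs)\Lambda+\cdots,\label{eq:P}\\
M(s)&=d^b_\FF s+\tfrac12P^{ij}(s)\,\nabla_is\,\nabla_js,\label{eq:M}\\
\zeta^i(s)&=\eta^i+P^{ij}(s)\,\nabla_js.\label{eq:zeta}
\end{align}
The element $M(s)\in\ml\otimes\mn$ has degree two. It does not depend on the frame, so
it is globally defined. These definitions, apart from the series expansion, also make
sense for an ordinary $s\in\ml^1$ with $w(s)$ invertible. The next two statements cover
both cases.

\begin{lem}[Completing the square]\label{lem:square}
We have
\begin{equation}\label{eq:square}
\omega-d^bs+M(s)=\tfrac12\,w_{ij}(s)\,\zeta^i(s)\,\zeta^j(s).
\end{equation}
\end{lem}

\begin{proof}
Both sides equal
$$
\tfrac12w_{ij}\,\eta^i\eta^j-\eta^i\,\nabla_is+\tfrac12P^{ij}\,\nabla_is\,\nabla_js .
$$
For the left side this is Lemma \ref{lem:d}. For the right side expand the product, using
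that $wP=-1$, that $w$ is skew, and that $\eta^i$ and $\nabla_is$ are odd.
\end{proof}

\begin{prop}[cf.\ {\cite[Theorems 6.2 and 8.1]{le-oh}}]\label{prop:master}
Equation \eqref{eq:rank} is equivalent to the master equation $M(s)=0$.
\end{prop}

\begin{proof}
By \eqref{eq:square}, $(\omega-d^bs)^{k+1}=(\frac12w_{ij}\zeta^i\zeta^j-M(s))^{k+1}$.
If $M(s)=0$ this vanishes, since there are only $2k$ odd elements $\zeta^i$. Conversely,
the $\zeta^i$ are translates of the $\eta^i$, so they too are free generators over the
leafwise forms. The coefficient of $\zeta^1\cdots\zeta^{2k}$ in the above power is
$-(k+1)!\operatorname{Pf}(w)M(s)$, and the Pfaffian $\operatorname{Pf}(w)$ is invertible.
\end{proof}

\section{Strong homotopy Lie algebroids}\label{sec:shla}

\subsection{The $b$-deformed operations and their relations}

For a homogeneous $\xi\in\ml$ let $|\xi|'=\deg\xi-1$ be its degree in $\ml[1]$.
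Put $\mm_1=d^b_\FF$, and for $\ell\ge2$ put
\begin{equation}\label{eq:m}
\mm_\ell(\xi_1,\dots,\xi_\ell)=\frac12\sum_{\sigma\in S_\ell}\kappa(\sigma)\,
T_\ell(\xi_{\sigma(1)},\dots,\xi_{\sigma(\ell)}),
\end{equation}
where $\kappa(\sigma)$ is the Koszul sign in $\ml[1]$ and
$$
T_\ell(\xi_1,\dots,\xi_\ell)=(-1)^{|\xi_1|'+\dots+|\xi_{\ell-1}|'}\,
\nabla_i\xi_1\,\big(\Lambda(\iota_F\xi_2)\Lambda\cdots(\iota_F\xi_{\ell-1})\Lambda\big)^{ij}\,
\nabla_j\xi_\ell .
$$
For $\ell=2$ the middle factor is $\Lambda^{ij}$. Each $\mm_\ell$ is graded symmetric
of degree one on $\ml[1]$.

These operations are the Taylor coefficients of $M$. Indeed, insert \eqref{eq:P} in
\eqref{eq:M}, write $s$ as a sum of terms $\xi a$ with $\deg a=-|\xi|'$, and move the
parameters to the right. The form $\iota_F\xi$ has degree $|\xi|'$ and $\nabla_j\xi$ has
degree $|\xi|'+1$. So the resulting sign is the sign in \eqref{eq:extend} times the sign
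in $T_\ell$, and
\begin{equation}\label{eq:taylor}
M(s)=\sum_{\ell\ge1}\frac1{\ell!}\,\mm_\ell(s,\dots,s).
\end{equation}

\begin{rem}
Formula \eqref{eq:m} gives the operations of \cite[section 9.1]{le-oh}, with signs and
numerical factors normalized so that Proposition \ref{prop:master} holds.
Conjugation by $\xi\mapsto-(-1)^{p(p-1)/2}\xi$ on $\ml^p$ produces the sign convention
used there. It turns $\mm_1$ into $(-1)^pd^b_\FF$, turns $\mm_2$ on $\ml^p\times\ml^q$
into $(-1)^{p(q+1)}\Lambda^{ij}\nabla_i\xi_1\nabla_j\xi_2$, and replaces $w_{ij}$ by
$\omega_{ij}-s_\alpha F^\alpha_{ij}$. In foliation coordinates with
$e_i=\del_{y^i}+R_i^\alpha\del_{q^\alpha}$, a one-form $s$ has
$$
(\nabla_is)_\alpha=e_i(s_\alpha)+(b_i+b_\gamma R_i^\gamma)s_\alpha
+s_\gamma\,\del_{q^\alpha}R_i^\gamma .
$$
This is the covariant derivative of \cite[section 8]{le-oh}, whose first term must be
read as a derivative along $e_i$.
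\end{rem}

\begin{thm}[cf.\ {\cite[Theorem 9.1]{le-oh}}]\label{thm:algebroid}
For every l.c.p-s.\ manifold $(Y,\omega,b)$ and every splitting $\Pi$, the operations
$\{\mm_\ell\}_{\ell\ge1}$ form an $L_\infty$-structure on $\Omega^\bullet(\FF)[1]$ with
differential $d^b_\FF$, that is, a $b$-deformed strong homotopy Lie algebroid on $T\FF$.
\end{thm}

\begin{proof}
Let $s$ be an $A$-point, adjoin to $A$ a parameter $\tau$ of degree $-1$ (so $\tau^2=0$),
and put $s'=s+M(s)\tau$. By \eqref{eq:taylor} and Lemma \ref{lem:points}, we must show that
\begin{equation}\label{eq:Q2}
M(s')=M(s).
\end{equation}
This is a local statement. Let
$$
\rho_s:\Omega^\bullet(Y)\otimes A[\tau]\longrightarrow\ml\otimes A[\tau],
\qquad \eta^i\longmapsto-P^{ij}(s)\nabla_js,
$$
be the algebra homomorphism that fixes $\ml\otimes A[\tau]$ and kills every $\zeta^i(s)$.

Each $\zeta^i(s')$ differs from $\zeta^i(s)$ by a multiple of $\tau$, so $\rho_s$ kills the
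products $\zeta^i(s')\zeta^j(s')$. Apply $\rho_s$ to \eqref{eq:square} for $s'$ and for $s$,
and subtract. We obtain
$$
M(s')-M(s)=\rho_s\big(d^b(s'-s)\big)=\rho_s\big(d^bM(s)\big)\,\tau .
$$
On the other hand $\omega-d^bs$ is $d^b$-closed, so \eqref{eq:square} gives
$d^bM(s)=d^b(\frac12w_{ij}\zeta^i\zeta^j)$. By the Leibniz rule, every term on the right
contains an undifferentiated $\zeta^i(s)$. Hence
\begin{equation}\label{eq:bianchi}
\rho_s\big(d^bM(s)\big)=0,
\end{equation}
and \eqref{eq:Q2} follows.
\end{proof}

\subsection{Gauge equivalence}

\begin{thm}[cf.\ {\cite[Theorem 9.5]{le-oh}}]\label{thm:gauge}
Any two splittings $\Pi_0,\Pi_1$ determine a canonical $L_\infty$-isomorphism between the
corresponding structures. Its linear part is the identity of $\Omega^\bullet(\FF)$.
\end{thm}

\begin{proof}
Put $B=\Pi_1-\Pi_0$ and $\Pi_t=\Pi_0+tB$. We mark the objects attached to the splitting
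$\Pi_t$ by $t$. If $e_i$ is a frame of $G_0$, then $e_i^t=e_i-tBe_i$ is a frame of $G_t$.
Pull $(\omega,b)$ back to $\widehat Y=Y\times\R$. This is an l.c.p-s.\ manifold with null
distribution $E\oplus\R\del_t$, and the $G_t$ form a complement to it.

A smooth family $s_t$ of $A$-points of $Y$ is the same as an $A$-point $\widehat s$ of
$\widehat Y$ with no $dt$-term. We have $\widehat w(\widehat s)=w_t(s_t)$. Since
$[e_i^t,\del_t]=Be_i$, we also have
$\iota_{\del_t}\LL_{e^t_i}\widehat s=-\iota_{Be_i}\widehat s$, and therefore
$\widehat\nabla_i\widehat s=\nabla_i^ts_t-dt\,\iota_{Be_i}s_t$. So \eqref{eq:M} on
$\widehat Y$ reads
\begin{equation}\label{eq:cylinder}
\widehat M(\widehat s)=M_t(s_t)+dt\,\big(\dot s_t-Z_t(s_t)\big),\qquad
Z_t(s)=P_t^{ij}(s)\,(\iota_{Be_i}s)\,\nabla_j^ts .
\end{equation}

The series $Z_t$ starts in order two, and its coefficients are polynomial in $t$.
Hence the equation
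$$
\Phi_t(s)=s+\int_0^tZ_u(\Phi_u(s))\,du
$$
determines each Taylor coefficient of $\Phi_t$ from the lower ones, the first being the
identity. Over any parameter algebra, $\Phi_t(s)$ is the only solution of
$\dot s_t=Z_t(s_t)$ starting at $s$, because two such solutions that agree modulo $\mn^r$
agree modulo $\mn^{r+1}$.

Now take $s_t=\Phi_t(s)$. By \eqref{eq:cylinder}, $\widehat M(\widehat s)=M_t(s_t)$ has no
$dt$-term. By \eqref{eq:Q2} on $\widehat Y$, neither has
$\widehat M(\widehat s+\widehat M(\widehat s)\tau)$. So, by \eqref{eq:cylinder} again, the
family $s_t+M_t(s_t)\tau$ solves the same differential equation over $A[\tau]$.
Comparing its values at $t=0$ and $t=1$ gives
$$
\Phi_1\big(s+M_0(s)\tau\big)=\Phi_1(s)+M_1(\Phi_1(s))\,\tau .
$$
By Lemma \ref{lem:points}, $\Phi_1$ is an $L_\infty$-homomorphism. Exchanging $\Pi_0$ and
$\Pi_1$ runs the flow backwards and gives its inverse.
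\end{proof}

\begin{rem}
The construction commutes with diffeomorphisms. Moreover, if $u$ is a nowhere zero function,
replacing $(\omega,b,s)$ by $(u\omega,\,b-d\ln|u|,\,us)$ multiplies $d^bs$ and $w(s)$, and
hence $M(s)$, by $u$. So the isomorphism class of the $L_\infty$-structure is invariant under
all l.c.p-s.\ diffeomorphisms.
\end{rem}

\section{Moduli problem and obstructions}\label{sec:moduli}

Let $U\subset E^*$ be an open neighborhood of the zero section on which $\omega_G$ is
nondegenerate and the matrices $\Lambda(\iota_Fp)$, $p\in U$, have spectral radius less
than one.

\begin{thm}[cf.\ {\cite[Theorem 10.1]{le-oh}}]\label{thm:MC}
A series $s\in\e\,\ml^1[[\e]]$ is a formal coisotropic deformation if and only if
\begin{equation}\label{eq:MC}
\sum_{\ell\ge1}\frac1{\ell!}\,\mm_\ell(s,\dots,s)=0 .
\end{equation}
For a smooth section $s:Y\to U$ the left side converges pointwise, and it vanishes if and
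only if the graph of $s$ is coisotropic.
\end{thm}

\begin{proof}
In the formal case apply Proposition \ref{prop:master} and \eqref{eq:taylor} with
$A=\R[\e]/(\e^N)$, $\deg\e=0$, for every $N$. In the smooth case the geometric series
\eqref{eq:P} converges by the choice of $U$, so \eqref{eq:taylor} still holds and
Proposition \ref{prop:master} applies again.
\end{proof}

Convergence was first proved in the symplectic case by Sch\"atz and Zambon \cite{SZ:entire};
see also \cite{LOTV}.

\begin{cor}[cf.\ {\cite[Corollary 10.2 and Theorem 10.3]{le-oh}}]\label{cor:obstruction}
Let $\gamma\in\ml^1$ be $d^b_\FF$-closed. If $\gamma$ is the linear term of a formal coisotropic
deformation, then $\mm_2(\gamma,\gamma)$ is $d^b_\FF$-exact. If $H^2(\ml,d^b_\FF)=0$, then such
a deformation exists for every closed $\gamma$.
\end{cor}

\begin{proof}
Suppose $M(s)=\e^No+O(\e^{N+1})$ with $N\ge2$. The coefficient of $\e^N$ in
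\eqref{eq:bianchi} gives $d^b_\FF o=0$. Adding $\e^N\xi$ to $s$ changes $o$ by
$d^b_\FF\xi$. For $s=\e\gamma$ and $N=2$ we have $o=\frac12\mm_2(\gamma,\gamma)$. This proves the
first claim, and induction on $N$ proves the second.
\end{proof}

The same identity also matches Hamiltonian isotopies with gauge equivalences of
Maurer--Cartan elements. The Hamiltonian vector field of a function $H$ on $U$ is defined
by $\iota_{X_H}\omega_G=d^{\pi^*b}H$.

\begin{prop}[cf.\ \cite{SZ:equivalences}, \cite{LOTV}]
Let $Y$ be compact and let $s_t:Y\to U$, $0\le t\le1$, be a smooth family of coisotropic
sections. There is a Hamiltonian isotopy carrying the graph of $s_0$ to that of $s_t$ for
all $t$ if and only if, for some smooth family $f_t\in C^\infty(Y)$,
\begin{equation}\label{eq:flow}
\dot s_t+\sum_{\ell\ge0}\frac1{\ell!}\,\mm_{\ell+1}(s_t,\dots,s_t,f_t)=0 .
\end{equation}
\end{prop}

\begin{proof}
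We suppress $t$. Since $\iota_Ff=0$, the sum equals
$d^b_\FF f+P^{ij}(s)\nabla_is\,\nabla_jf=\rho_s(d^bf)$. So \eqref{eq:flow} says that
$\dot s+d^bf$ vanishes on $\bigcap_i\ker\zeta^i(s)$, which is $\ker s^*\omega_G$ by
\eqref{eq:square}.

The flow of $X_H$ moves the graphs as required exactly when $X_H-\dot s$ is tangent to the
graph, where $\dot s$ is viewed as a vertical vector. As the graph is coisotropic, this means
that the one-form $s^*(\iota_{X_H-\dot s}\,\omega_G)=d^b(s^*H)+\dot s$ vanishes on
$\ker s^*\omega_G$. This is \eqref{eq:flow} with $f=s^*H$. Every family $f$ arises in this
way: take $H=\chi\,\pi^*f$, with $\chi$ compactly supported in $U$ and equal to one near all
the graphs.
\end{proof}

\section{Bulk deformations; Zambon's example}\label{sec:bulk}

A \emph{bulk coisotropic deformation} in the sense of
\cite[Definition 12.1 and Lemma 12.1]{le-oh} is a family of sections $s_t$ with $s_0=0$,
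together with a family of l.c.p-s.\ structures $(\bar\omega_t,b_t)$ of rank $2k$ starting at
$(\omega,b)$, such that the graph of $s_t$ is coisotropic for
$\pi^*\bar\omega_t-d^{\pi^*b_t}\theta_G$. The conditions on the ranks are thus
\begin{equation}\label{eq:bulk}
\bar\omega_t^{\,k+1}=0,\qquad(\bar\omega_t-d^{b_t}s_t)^{k+1}=0 .
\end{equation}

Zambon's example, as presented in \cite{oh-park}, is $Y=\R^4/\Z^4$ with coordinates
$(y^1,y^2,q^1,q^2)$, with $G$ spanned by $\del_{y^1},\del_{y^2}$, and with
$$
\omega=dy^1\wedge dy^2,\qquad b=0,\qquad
\gamma=\sin(2\pi y^1)\,dq^1+\sin(2\pi y^2)\,dq^2 .
$$
Put $c_i=2\pi\cos(2\pi y^i)$. Then $\frac12\mm_2(\gamma,\gamma)=c_1c_2\,dq^1\wedge dq^2$ has
nonzero integral over a generic leaf. So $\gamma$ is obstructed when the ambient form is
fixed, by Corollary \ref{cor:obstruction}.

\begin{prop}
The family $s_t=t\gamma$ is a bulk coisotropic deformation, with $b_t=0$ and with
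$\bar\omega_t$ polynomial in $t$. In particular $\gamma$ is both smoothly and formally bulk
unobstructed.
\end{prop}

\begin{proof}
Consider the constant one-forms $\alpha=dy^1-t\,dq^1$ and $\beta=dy^2+t\,dq^2$, and the
closed two-form
$$
\bar\omega_t=\alpha\wedge\beta+t\,d\big(\sin(2\pi y^1)\,dq^1\big).
$$
Then $\bar\omega_0=\omega$, and
$$
\bar\omega_t=\alpha\wedge(\beta+tc_1\,dq^1),\qquad
\bar\omega_t-t\,d\gamma=(\alpha+tc_2\,dq^2)\wedge\beta .
$$
Both forms are decomposable and restrict to $dy^1\wedge dy^2$ on $G$. So both have rank two,
and \eqref{eq:bulk} holds. The ambient form $\pi^*\bar\omega_t+dq^1\wedge dp_1+dq^2\wedge dp_2$
is symplectic for all $t$, since its cube does not depend on $t$.
\end{proof}

\begin{rem}
With $b_t=0$, the coefficient of $t^2$ in $(\bar\omega_t-ds_t)^2-\bar\omega_t^{\,2}$ contains
the term $-2\,(\del_t\bar\omega_t|_{t=0})\wedge d\gamma$. This term is missing from the proof
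of \cite[Theorem 12.4]{le-oh}. For the family above it cancels $(d\gamma)^2$.
\end{rem}

\section{Appendix: $L_\infty$-structures and their points}

We recall the standard translation between multilinear operations and their generating
series (cf.\ \cite{aksz}). Let $V=\ml[1]$ and let $SV$ be its graded symmetric algebra. A
multilinear map on $V$ is extended to $V\otimes A$ by
\begin{equation}\label{eq:extend}
f(\xi_1a_1,\dots,\xi_\ell a_\ell)
=(-1)^{\sum_{p<q}|\xi_q|'\deg a_p}\,f(\xi_1,\dots,\xi_\ell)\,a_1\cdots a_\ell .
\end{equation}
A family $\{f_\ell\}_{\ell\ge1}$ of graded symmetric maps $V^\ell\to V$ is the same as a linear
map $f:SV\to V$ with $f(1)=0$. An $A$-point $s$ has degree zero in $V\otimes A$, and the
generating series of $f$ is the finite sum $f(e^s)=\sum_\ell f_\ell(s,\dots,s)/\ell!$.

For such families $\mm$ of degree one and $\varphi$ of degree zero, put
$$
\delta(\xi_1\cdots\xi_\ell)=\sum_J\pm\,\mm(\xi_J)\,\xi_{J^c},\qquad
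\widehat\varphi(\xi_1\cdots\xi_\ell)=\sum_{\{J_1,\dots,J_r\}}\pm\,
\varphi(\xi_{J_1})\cdots\varphi(\xi_{J_r}).
$$
The sums run over the nonempty subsets and over the partitions of $\{1,\dots,\ell\}$, with
Koszul signs. The \emph{$L_\infty$-relations} are the equation $\mm\circ\delta=0$. The family
$\varphi$ is an \emph{$L_\infty$-homomorphism} from $\mm$ to $\mm'$ if
$\varphi\circ\delta=\mm'\circ\widehat\varphi$. These are the usual componentwise forms of the
coalgebra equations $\delta\delta=0$ and $\widehat\varphi\delta=\delta'\widehat\varphi$.

\begin{lem}\label{lem:points}
Let $M,M',\Phi$ be the generating series of $\mm,\mm',\varphi$, and let $\tau$ be an
additional parameter of degree $-1$.
\begin{enumerate}
\item $\mm$ satisfies the $L_\infty$-relations if and only if $M(s+M(s)\tau)=M(s)$ for all
$A$ and all $A$-points $s$.
\item $\varphi$ is an $L_\infty$-homomorphism if and only if
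$\Phi(s+M(s)\tau)=\Phi(s)+M'(\Phi(s))\tau$ for all $A$ and all $A$-points $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The definitions give $\delta(e^s)=M(s)e^s$ and $\widehat\varphi(e^s)=e^{\Phi(s)}$. Hence
$e^{s+M(s)\tau}=e^s+\delta(e^s)\tau$, and the two conditions say that $\mm\circ\delta$ and
$\varphi\circ\delta-\mm'\circ\widehat\varphi$ vanish on every $e^s$. A linear map on $SV$ with
this property is zero. Indeed, given homogeneous $\xi_1,\dots,\xi_\ell$, let $A$ be the graded
commutative algebra generated by $a_1,\dots,a_\ell$ with $\deg a_p=-|\xi_p|'$ and relations
$a_p^2=0$. For $s=\sum_p\xi_pa_p$, the coefficient of $a_1\cdots a_\ell$ in $e^s$ is
$\pm\,\xi_1\cdots\xi_\ell$.
\end{proof}

\end{document}
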